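\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,stmaryrd}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Cx}{\mathbb C}
\newcommand{\Oc}{\mathcal O}
\newcommand{\F}{\mathcal F}
\newcommand{\ii}{\mathrm i}
\newcommand{\id}{\mathrm{id}}
\newcommand{\FIXP}{\mathrm{FIXP}}
\newcommand{\PPAD}{\mathrm{PPAD}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GC}{\mathrm{GC}}
\DeclarePairedDelimiter{\clip}{\llbracket}{\rrbracket}

\title{FIXP-Completeness from Every Nonlinear Rational Gate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
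\maketitle

\begin{abstract}
Generalized circuits are a common source of $\FIXP$-hardness reductions. Shimizu (2026) showed that they are $\FIXP$-complete with clipped affine gates and the reciprocal $x\mapsto1/(1+\tau x)$. We show that the form of the nonlinear gate is immaterial. For a fixed finite set of continuous gates, used together with clipped affine gates, we prove two dichotomies:
\begin{itemize}
\item For piecewise-rational gates, which include all gates computable by algebraic circuits, exact computation is $\PPAD$-complete if every gate is piecewise affine, and $\FIXP$-complete otherwise.
\item For semialgebraic gates, approximation in distance is $\PPAD$-complete if every gate is piecewise affine, and $\FIXP_a$-complete otherwise.
\end{itemize}
We also prove exact hardness for nonlinear powers and homogeneous gates, and we show that it fails for some strictly convex analytic gates.

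The main ingredient is an exact squaring gadget built from an arbitrarily short arc of any non-affine rational function. We obtain an identity among M\"obius transforms of the function by counting poles, and prove that finitely many instances of this identity determine the square.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}
How much nonlinearity does a fixed-point problem need in order to be as hard as all others? Etessami and Yannakakis~\cite{EY10} defined $\FIXP$ through exact fixed points of algebraic circuits, and showed that its piecewise-affine fragment is $\PPAD$~\cite{Pap94}. A $\FIXP$-hardness proof must therefore find a nonlinear response in the target model and turn it into exact multiplication. The second step has relied on identities tailored to the response at hand.

The question is conveniently posed for \emph{generalized circuits}~\cite{CDT09,FGHLP23}. A \emph{gate} is a continuous function $[0,1]^k\to[0,1]$. Fix a finite set $\F$ of gates and write $\clip t=\min\{1,\max\{0,t\}\}$. An instance of $\GC(\F)$ has variables $x_1,\ldots,x_N\in[0,1]$ and, for each $i$, one equation
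\begin{equation}\label{eq:gates}
 x_i=\clip{a x_{j}+b x_{j'}+c}\quad(a,b,c\in\Q)
 \qquad\text{or}\qquad
 x_i=f(x_{j_1},\ldots,x_{j_k})\quad(f\in\F).
\end{equation}
Cyclic dependencies are allowed. The task is to satisfy all equations exactly, which is possible by Brouwer's theorem.

The problem is $\FIXP$-complete when $\F$ consists of the squaring gate~\cite{FGHLP23}. Shimizu~\cite[Theorem~1.1]{Shi26} proved the same for the gate $1/(1+\tau u)$, for every rational $\tau>0$, and deduced $\FIXP$-completeness of three second-price auction models. He also treated decreasing bijections whose inverse is an affine function plus a multiple of this reciprocal. Huang, Liu, and Yan~\cite[Section~3]{HLY26} gave a similar criterion for responses whose inverse is a quadratic divided by a linear function. In all these cases the graph of the gate is a conic. This leaves the following question:
\begin{quote}
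\itshape Which gates make exact generalized circuits $\FIXP$-complete?
\end{quote}

We answer it for every gate that can be written with the operations $+,-,\times,\div,\min,\max$ and rational constants used to define $\FIXP$. All such gates are \emph{piecewise rational} (Section~\ref{sec:prelim}).

\begin{theorem}[see also Theorem~\ref{thm:square}]\label{thm:exact}
Let $\F$ be a finite set of piecewise-rational gates.
\begin{enumerate}
\item If every gate in $\F$ is piecewise affine, then $\GC(\F)$ is $\PPAD$-complete and every instance has a rational solution.
\item Otherwise, $\GC(\F)$ is $\FIXP$-complete.
\end{enumerate}
\end{theorem}

There is no restriction on the degree or the poles of the gate, and it may be nonlinear on an arbitrarily small open set. The two cases are unconditionally disjoint, since a problem that always has a rational solution is not $\FIXP$-hard. The hardness statement also covers gates with a non-affine rational inverse (Corollary~\ref{cor:inverse}). Thus a reduction that has implemented the affine gates needs only \emph{some} non-affine rational response.

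\subsection{Powers and Homogeneous Gates}
Many functions in economic models are homogeneous but not rational. Examples are geometric means and constant-elasticity-of-substitution aggregators. A separate argument handles these.

\begin{theorem}\label{thm:homogeneous}
The problem $\GC(\{f\})$ is $\FIXP$-hard in each of the following cases:
\begin{enumerate}
\item $f(x,y)=x\,g(y/x)$ on a nonempty open set, where $g$ is $C^2$ and $g''$ does not vanish;
\item $f(x)=x^r$ for a real number $r>0$ with $r\ne1$.
\end{enumerate}
If $f$ is also semialgebraic, then $\GC(\{f\})$ is $\FIXP$-complete.
\end{theorem}
The proof appears in Section~\ref{sec:homogeneous}.

\subsection{Approximation in Distance}
In the problem $\GC_a(\F)$, the input is a circuit and a binary-encoded rational $\varepsilon>0$. The task is to find a rational vector within $\varepsilon$ of an exact solution in the maximum norm. The corresponding class is $\FIXP_a$~\cite{EY10}. Here the dichotomy extends to all semialgebraic gates.

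\begin{theorem}\label{thm:approx}
Let $\F$ be a finite set of semialgebraic gates. If every gate in $\F$ is piecewise affine, then $\GC_a(\F)$ is $\PPAD$-complete. Otherwise, it is $\FIXP_a$-complete.
\end{theorem}

The hardness proof applies to every non-affine $C^3$ gate. For exact computation, in contrast, curvature is not enough.

\begin{theorem}\label{thm:negative}
There is a real-analytic gate $f:[0,1]\to[0,1]$ with $f''>0$ such that $\GC_a(\{f\})$ is $\FIXP_a$-hard, but $\GC(\{f\})$ is not $\FIXP$-hard under separable-linear reductions.
\end{theorem}
The proofs appear in Sections~\ref{sec:approx} and~\ref{sec:negative}. We do not know whether the \emph{exact} problem is $\FIXP$-hard for every semialgebraic gate that is not piecewise affine. For instance, our results do not settle it for $u\mapsto\sqrt{(1+u^5)/2}$.

\subsection{Background and Related Work}

\paragraph{Gate Bases for FIXP}
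Our reductions start from the restricted circuits of Filos-Ratsikas, Giannakopoulos, Hollender, Lazos, and Po\c{c}as~\cite{FGHLP23}. Our gadgets are \emph{pseudogates} in the sense of Filos-Ratsikas, Hansen, H\o gh, and Hollender~\cite{FRHH23}. Lemma~\ref{lem:implicit} is a multivariate, local form of the inversion by feedback used in~\cite{Shi26,HLY26}.

\paragraph{Multiplication from a Nonlinear Function}
Marker, Peterzil, and Pillay~\cite{MPP92} recover bounded multiplication from linear operations and any semialgebraic set that is not semilinear. They use general first-order definitions, which do not give gadgets. Mamino~\cite{Mam14} proves a dichotomy between $\mathrm P$ and $\mathrm{PosSLP}$ for evaluating acyclic circuits with continuous semialgebraic gates. Miltzow and Schmiermann~\cite{MS24} prove $\exists\R$-hardness for addition together with any well-behaved curved equality constraint. The last two works concern decision problems, and they simulate squaring approximately at a very small scale. Theorem~\ref{thm:approx} adapts their idea to fixed points. Theorem~\ref{thm:negative} shows that such approximation alone cannot prove Theorem~\ref{thm:exact}.

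\paragraph{Functional Equations and Group Rings}
The linearization of our gadget resembles the equations that characterize derivations among additive functions~\cite{Gse13,GP20}. Those equations are imposed on a continuum of points, whereas a gadget needs a finite nonsingular system. The count in Lemma~\ref{lem:identity} follows Tamari's argument for the Ore condition in amenable group rings~\cite{Tam54}. The use of characters in Lemma~\ref{lem:polynomial} is familiar from the discrete Pompeiu problem~\cite{KLV18}.

\section{Proof Overview}\label{sec:overview}

\subsection{The Challenge of Non-Real Poles}
The squaring gadget of~\cite{Shi26} for the reciprocal gate is acyclic. No acyclic gadget exists for $f(u)=1/(1+u^2)$. Indeed, on some interval of inputs, each clipping in an acyclic circuit is either inactive or constant. On that interval the circuit computes a composition of affine maps and $f$. Such a rational function grows at most linearly on $\R$, so it is not $u^2$.

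We must therefore define $u^2$ implicitly. We seek a system of $m$ equations in $m$ unknowns, built from $f$ and rational affine maps, with a nonsingular solution one of whose coordinates is $u^2$. Feedback converts such a system into a gadget (Lemma~\ref{lem:implicit}).

\subsection{An Identity from Counting Poles}
Consider the functions $f(s+\lambda/(t+b))$ of $t$, where $s$ lies in the interval on which $f$ is available. For large $t$, all of them use only that interval. Changing $(\lambda,b)$ moves their poles by a real affine map. The group of these maps is amenable and is transitive on the upper half-plane. We can therefore select many more functions than they have poles in total. This forces a linear dependence with rational coefficients. After a change of variable, it reads
\begin{equation}\label{eq:identity}
 \sum_{j}\mu_j\,f\!\left(s_j+\frac{\lambda_jz}{1+b_jz}\right)=\text{constant}.
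\end{equation}

\subsection{From an Identity to a Gadget}
A circuit cannot compute the arguments in~\eqref{eq:identity}, since they involve division and irrational scalars. We make them unknowns. Substituting $z=y/(1+x)$, for polynomials $x,y$ in the input $u$, gives equations among fractions $\ell/(1+w)$. We let $w$ range over a large ball in a lattice of polynomials.

It remains to show that the linearized system has no kernel. A kernel vector satisfies a recurrence on the lattice. The recurrence determines its values at distant points from those nearer the origin, so the boundary of the ball contributes no freedom. On the whole lattice, the recurrence forces polynomial dependence on $w$. The kernel vector then depends on only finitely many Taylor coefficients of each fraction, and the nonlinearity of $f$ forces it to vanish.

\section{Preliminaries}\label{sec:prelim}
We write $[t]_+=\max\{t,0\}$. A \emph{box} is a product of nondegenerate compact intervals with rational endpoints, and $\Pi_Q$ denotes coordinatewise clipping to the box $Q$.

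A \emph{separable-linear reduction}, or $\SL$-reduction, maps instances to instances in polynomial time. From every target solution $y$, it recovers a source solution by $x_i=a_iy_{\rho(i)}+b_i$, where the indices $\rho(i)$ and the rationals $a_i,b_i$ are computable in polynomial time. A problem is in $\FIXP$ if it $\SL$-reduces to finding a fixed point of a continuous self-map of a cube given by an algebraic circuit. Hardness for $\FIXP$ always refers to $\SL$-reductions. A discrete search problem is in $\FIXP_a$ if it reduces in polynomial time to approximating such a fixed point in distance~\cite{EY10}.

\begin{lemma}[{\cite[Propositions~5.5 and~5.6]{FGHLP23}}]\label{lem:source}
Exactly solving a generalized circuit with the gates $1-u$, $\clip{u+v}$, and $u^2$ is $\FIXP$-complete. With only the first two gates, there is a constant $\varepsilon_0>0$ for which satisfying every equation within $\varepsilon_0$ is $\PPAD$-hard.
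\end{lemma}
We call circuits with these three gates \emph{source circuits}. An $\SL$-reduction multiplies distances by at most $\max_i|a_i|$, so approximating a solution of a source circuit in distance is $\FIXP_a$-complete.

A gate is \emph{semialgebraic} if its graph is defined by a Boolean combination of polynomial inequalities with rational coefficients. Such a gate is analytic on each of finitely many connected open \emph{pieces} whose union is dense in the cube~\cite{BCR98}. It is \emph{piecewise rational} if on each piece it is a rational function with rational coefficients. It is \emph{piecewise affine} if it is affine on each piece. A gate computed by an algebraic circuit is piecewise rational, because each piece contains an open set on which every $\min$ and $\max$ selects a fixed argument.

\begin{lemma}[Membership]\label{lem:membership}
Let $\F$ be a finite set of semialgebraic gates.
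\begin{enumerate}
\item $\GC(\F)\in\FIXP$ and $\GC_a(\F)\in\FIXP_a$.
\item If all gates are piecewise affine, then $\GC_a(\F)$ is $\PPAD$-complete. If they are also piecewise rational, then $\GC(\F)$ is $\PPAD$-complete and always has a rational solution.
\end{enumerate}
\end{lemma}
The proof uses standard tools and is given in Appendix~\ref{app:membership}.

It is convenient to allow ranges other than $[0,1]$.
\begin{definition}[Implementable function]
A \emph{system} over $\F$ has inputs $x$ ranging over a box $D$ and finitely many variables $z_j$, each ranging over a one-dimensional box $I_j$. Each $z_j$ has one equation. It is either $z_j=\Pi_{I_j}(A(x,z))$ for a rational affine function $A$, or an $\F$-gate equation among variables of range $[0,1]$. A function $g:D\to\R$ is \emph{implementable} on $D$ if there is a system in which, for every $x\in D$, every solution has $z_1=g(x)$.
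\end{definition}
``Implementable near a point'' means implementable on a box with that point in its interior. A system becomes a circuit of the form~\eqref{eq:gates} in polynomial time: split affine expressions into partial sums with ranges large enough to avoid clipping, and rescale all ranges to $[0,1]$. Implementable functions are closed under rational affine combinations, $\min$, $\max$, and composition. They can also be used inside cycles, since the guarantee holds for every input in $D$.

If $u^2$ is implementable near $0$, then it is implementable on $[0,1]$, because $u^2=\eta^{-2}(\eta u)^2$ for small rational $\eta>0$. Replacing each squaring gate of a source circuit by a fresh copy of this fixed gadget gives
\begin{equation}\label{eq:criterion}
 u^2\text{ is implementable near }0\quad\Longrightarrow\quad\GC(\F)\text{ is }\FIXP\text{-hard}.
\end{equation}

\begin{lemma}[Implicit gate]\label{lem:implicit}
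Let $\zeta$ be a continuous map from a neighborhood of $0\in\R$ to $\R^m$. Let $E(u,z)$ be an $\R^m$-valued $C^1$ map whose components are implementable near $(0,\zeta(0))$. If $E(u,\zeta(u))=0$ for small $u$ and $\partial_zE(0,\zeta(0))$ is invertible, then the components of $\zeta$ are implementable near $0$.
\end{lemma}
\begin{proof}
Choose a rational matrix $P$ close to $\partial_zE(0,\zeta(0))^{-1}$. Then choose a box $Q$ around $\zeta(0)$ and a rational $\eta>0$ such that $E$ is implementable and $\|I-P\,\partial_zE\|_\infty\le1/2$ on $[-\eta,\eta]\times Q$, and $\zeta([-\eta,\eta])\subseteq Q$. Impose
\[
 z=\Pi_Q\bigl(z-PE(u,z)\bigr).
\]
For $|u|\le\eta$, the right-hand side is a contraction of $Q$ that fixes $\zeta(u)$. Hence $z=\zeta(u)$ in every solution.
\end{proof}

\section{Rational Gates}\label{sec:rational}
We derive Theorem~\ref{thm:exact} from the following statement.

\begin{theorem}[Squaring with a rational function]\label{thm:square}
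Let $f$ be a non-affine rational function of one variable with real algebraic coefficients. If $f$ is implementable on some interval, then $u^2$ is implementable near $0$.
\end{theorem}

\subsection{Normalization}
Suppose first that $f$ is a polynomial. Repeated differences with a small rational step give an implementable polynomial $q$ of degree exactly two. For a suitable rational $s$, we obtain $q_0(u)=q(s+u)+q(s-u)-2q(s)=cu^2$ with $c\ne0$. By rational rescaling, $q_0$ is implementable on every bounded interval. Lemma~\ref{lem:implicit}, applied to
\[
 E(u,z)=q_0(z+1)-q_0(z-1)-4q_0(u)=4c(z-u^2),
\]
proves the theorem in this case.

Suppose next that $f$ has a real pole $\pi$. Choose a rational $s$ inside the given interval with $f''(s)\ne0$. The even rational function
\[
 \varphi(u)=f(s+u)+f(s-u)-2f(s)=f''(s)u^2+O(u^4)
\]
is real on the imaginary axis, where it takes every sufficiently small value of one sign. So there are a rational $\lambda$ and a real $v\ne0$ with $s+\lambda\varphi(\ii v)=\pi$. The rational function $f(s+\lambda\varphi(u))$ is implementable near $0$ and has a pole at $\ii v$.

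We may therefore assume that \emph{$f$ has a non-real pole}. Let $J$ be the interior of an interval on which $f$ is implementable. Let $K\subset\R$ be a number field containing the coefficients of $f$ and the real and imaginary parts of its poles. Write $f=P/Q$ with coprime $P,Q\in K[x]$, and set $d=\max\{\deg P,\deg Q\}\ge2$.

Let $\Oc$ be the ring of integers of $K$, and let $\Sigma$ be the set of embeddings $K\to\Cx$, including the inclusion $\id$. We write $f^\sigma$ for the result of applying $\sigma$ to the coefficients of $f$. We use two standard facts.
\begin{description}
\item[(Density)] As $s$ ranges over the elements of $K$ in a nonempty open interval, or over $N\Oc$ for an integer $N\ge1$, the vectors $(\sigma s)_{\sigma\in\Sigma}$ are Zariski dense in $\Cx^\Sigma$. Indeed, these sets are Zariski dense in the coordinates of an integral basis, and the $\sigma s$ are independent linear forms in those coordinates. Thus the $\sigma s$ may be treated as independent variables in rational identities.
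\item[(Splitting)] If $V$ is a $K$-vector space, every $\Q$-linear map $\gamma:V\to\Cx$ is uniquely a sum $\sum_\sigma\gamma_\sigma$ of $\Q$-linear maps with $\gamma_\sigma(\lambda v)=\sigma(\lambda)\gamma_\sigma(v)$ for $\lambda\in K$. Each $\gamma_\sigma(v)$ is a fixed complex combination of the values $\gamma(\omega v)$, with $\omega$ in a basis of $K$. This follows from $K\otimes_\Q\Cx\cong\Cx^\Sigma$.
\end{description}

\subsection{Rigid Spaces}
Let $\mathcal R$ be the ring of functions in $K(u)$ without a pole at $u=0$.

\begin{definition}
Let $W\subseteq\mathcal R$ be a $\Q$-subspace containing $u$. An element $\xi\in W$ is an \emph{argument} if $\xi(0)\in J$ and $f(\xi)\in W$. A \emph{deformation} of $W$ is a $\Q$-linear map $\theta:W\to\Cx$ with $\theta(u)=0$ and
\begin{equation}\label{eq:deformation}
 \theta(f(\xi))=f'(\xi(0))\,\theta(\xi)\qquad\text{for every argument }\xi.
\end{equation}
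The space $W$ is \emph{rigid} if its only deformation is zero.
\end{definition}

\begin{lemma}\label{lem:rigid}
Every element of a finite-dimensional rigid space $W$ is implementable near $0$.
\end{lemma}
\begin{proof}
Take a $\Q$-basis $u,\zeta_1,\ldots,\zeta_m$ of $W$. For $\xi\in W$, let $L_\xi(u,z)$ be the rational linear form with $\xi(u)=L_\xi(u,\zeta(u))$. For each argument $\xi$, define
\[
 E_\xi(u,z)=L_{f(\xi)}(u,z)-f\bigl(L_\xi(u,z)\bigr).
\]
This function vanishes at $z=\zeta(u)$. It is implementable near $(0,\zeta(0))$ because $L_\xi(0,\zeta(0))=\xi(0)\in J$.

If $v\in\R^m$ is annihilated by every $\partial_zE_\xi(0,\zeta(0))$, then $\xi\mapsto L_\xi(0,v)$ is a deformation, so $v=0$. Hence some $m$ of the functions $E_\xi$ have an invertible Jacobian in $z$. Lemma~\ref{lem:implicit} implements each $\zeta_j$, and therefore their rational combinations with $u$.
\end{proof}

It now suffices to construct a finite-dimensional rigid space containing $u^2$.

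\begin{lemma}\label{lem:constants}
If $K\subseteq W$, every deformation of $W$ vanishes on $K$.
\end{lemma}
\begin{proof}
Write $\theta|_K=\sum_\sigma\gamma_\sigma\sigma$ with $\gamma_\sigma\in\Cx$. Every $s\in K\cap J$ is an argument. By~\eqref{eq:deformation} and density,
\[
 \sum_\sigma\gamma_\sigma\bigl(f^\sigma(s_\sigma)-f'(s_{\id})s_\sigma\bigr)=0
\]
in independent variables $s_\sigma$. For $\sigma\ne\id$, differentiating twice in $s_\sigma$ gives $\gamma_\sigma(f^\sigma)''=0$, so $\gamma_\sigma=0$. The derivative of the remaining term is $-\gamma_{\id}s_{\id}f''(s_{\id})$, so $\gamma_{\id}=0$ as well.
\end{proof}

\subsection{An Identity among M\"obius Transforms}

\begin{lemma}\label{lem:independent}
Let $g$ be a real rational function with a non-real pole. No nontrivial complex linear combination of the functions $v\mapsto g(s+\lambda v)$, for distinct pairs $(s,\lambda)\in\R\times\R_{>0}$, is constant.
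\end{lemma}
\begin{proof}
Order $\Cx$ by imaginary part, breaking ties by real part. The largest pole $\pi$ of $g$ has positive imaginary part. The largest pole of $g(s+\lambda v)$ is $(\pi-s)/\lambda$, and this number determines $(s,\lambda)$. So the largest pole among the terms of a nontrivial combination belongs to exactly one term, and it does not cancel.
\end{proof}

\begin{lemma}[The identity]\label{lem:identity}
There are finitely many $\mu_j\in\Q$, $s_j\in K\cap J$, and $\lambda_j,b_j\in K$ satisfying~\eqref{eq:identity} in $K(z)$, with the following properties. The set $T=\{b_j\}$ has at least two elements, and the numbers
\[
 \kappa_\sigma(b)=\sum_{j:\,b_j=b}\mu_jf'(s_j)\sigma(\lambda_j)\qquad(\sigma\in\Sigma,\ b\in T)
\]
satisfy $\sum_{b\in S}\kappa_\sigma(b)\ne0$ for every $\sigma$ and every nonempty proper subset $S\subset T$.
\end{lemma}
\begin{proof}
\emph{Step 1: a linear dependence.}
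Let $B$ be the group of maps $t\mapsto at+\beta$ with $a,\beta\in K$ and $a>0$. Set $M=7d[K:\Q]+1$, choose distinct $r_1,\ldots,r_M\in\Q\cap J$, and put $f_m(t)=f(r_m+1/t)$. Each $f_m$ is finite at infinity. Its poles have order at most $d$ and lie in $K+K\ii$.

Every point of $K+K\ii$ is the image of $0$, $\ii$, or $-\ii$ under an element of $B$. So there is a finite set $E\subset B$ such that $E\{0,\ii,-\ii\}$ contains the poles of all the $f_m$. The group $B$ is solvable and hence amenable. By the F\o lner condition~\cite[Chapter~4]{CC10}, there is a nonempty finite $\Phi\subset B$ with $|\Phi E|\le2|\Phi|$.

The poles of the functions $f_m\circ\phi^{-1}$, for $m\le M$ and $\phi\in\Phi$, lie in $Z=\Phi E\{0,\ii,-\ii\}$. This set is closed under complex conjugation, and $|Z|\le6|\Phi|$. Each of these $M|\Phi|$ functions therefore has the form
\[
 \frac{A(t)}{\prod_{p\in Z}(t-p)^d},\qquad A\in K[t],\quad\deg A\le d|Z|.
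\]
Such fractions form a $\Q$-space of dimension at most $[K:\Q](6d|\Phi|+1)<M|\Phi|$. Hence the functions are linearly dependent over $\Q$.

For $\phi(t)=at+\beta$, we have $f_m(\phi^{-1}(t))=f(r_m+a/(t-\beta))$. After reindexing, we obtain a nonempty relation
\begin{equation}\label{eq:raw}
 \sum_j\mu_jf\!\left(r_j+\frac{a_j}{t-\beta_j}\right)=\text{constant},
\end{equation}
with $\mu_j\in\Q\setminus\{0\}$ and distinct triples $(r_j,a_j,\beta_j)\in(\Q\cap J)\times K_{>0}\times K$. Choose such a relation with the fewest terms. Then no nonempty proper subsum is constant. By Lemma~\ref{lem:independent}, the $\beta_j$ are not all equal. Let $G_\beta(t)$ be the sum of the terms with $\beta_j=\beta$.

\emph{Step 2: a generic base point.}
Substitute $t=t_0+z$ in~\eqref{eq:raw}, where $t_0\in K$. This gives~\eqref{eq:identity} with
\[
 b_j=\frac1{t_0-\beta_j},\qquad s_j=r_j+a_jb_j,\qquad\lambda_j=-a_jb_j^2.
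\]
All $s_j$ lie in $J$ when $t_0$ is large. For $b=1/(t_0-\beta)$,
\[
 \kappa_\sigma(b)=-\frac{\psi_{\sigma,\beta}\bigl(1/(t_0-\beta)\bigr)}{(\sigma t_0-\sigma\beta)^2},
 \qquad\text{where}\quad
 \psi_{\sigma,\beta}(v)=\sum_{j:\,\beta_j=\beta}\mu_j\sigma(a_j)f'(r_j+a_jv).
\]
Lemma~\ref{lem:independent}, applied to $f'$, shows that $\psi_{\sigma,\beta}$ is not identically zero.

Fix a nonempty proper subset of the values $\beta$, and sum $\kappa_\sigma$ over it. For $\sigma=\id$, the sum is $\sum G_\beta'(t_0)$. By minimality, this is a nonzero rational function of $t_0$. For $\sigma\ne\id$, the sum is a nonzero rational function of the two variables $t_0$ and $\sigma t_0$, because the functions $(\,\cdot\,-\sigma\beta)^{-2}$ are linearly independent. By density, some arbitrarily large $t_0\in K$ makes all these finitely many sums nonzero.
\end{proof}

\subsection{Gate Construction}
Fix the identity of Lemma~\ref{lem:identity}. Define
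\[
 U=\{\ell\in K[u]:\deg\ell\le d,\ \ell(0)=0\}
 \qquad\text{and}\qquad
 \Lambda=U\cap\Oc[u].
\]
Then $\Lambda$ is a lattice in the real vector space $U_\R=U\otimes_\Q\R$. Fix an inner product on $U_\R$, with norm $|\cdot|$. For $0\le R\le\infty$, let $\Lambda_R=\{w\in\Lambda:|w|\le R\}$.

A pair $(x,y)\in U^2$ is \emph{$R$-admissible} if $x+by\in\Lambda_R$ for all $b\in T$. Since $|T|\ge2$, there are finitely many such pairs when $R$ is finite. Put
\[
 \xi_j(x,y)=s_j+\frac{\lambda_jy}{1+x+b_jy}.
\]
Let $W_R\subset\mathcal R$ be the $\Q$-span of
\begin{itemize}
\item the constants $K$;
\item the fractions $\ell/(1+w)$, with $\ell\in U$ and $w\in\Lambda_R$;
\item the functions $f(\xi_j(x,y))$, for all $j$ and all $R$-admissible $(x,y)$.
\end{itemize}
For finite $R$, this space is finite-dimensional and contains $u$ and $u^2$. The space $W_\infty$ is the increasing union of these spaces. Our gadget is the one given by Lemma~\ref{lem:rigid} for a sufficiently large finite $R$.

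\subsection{Correctness}
Let $U^*$ be the finite-dimensional complex space of $\Q$-linear maps $U\to\Cx$. A deformation $\theta$ of $W_R$ defines a map $c:\Lambda_R\to U^*$ by
\[
 c(w)(\ell)=\theta\!\left(\frac{\ell}{1+w}\right).
\]
For an $R$-admissible pair, each $\xi_j(x,y)$ is an argument. Lemma~\ref{lem:constants} and~\eqref{eq:deformation} give
\begin{equation}\label{eq:determined}
 \theta\bigl(f(\xi_j(x,y))\bigr)=f'(s_j)\,c(x+b_jy)(\lambda_jy).
\end{equation}
In particular, $c=0$ implies $\theta=0$.

For $b\in T$, define a linear operator $M_b$ on $U^*$ by
\[
 (M_b\gamma)(y)=\sum_{j:\,b_j=b}\mu_jf'(s_j)\gamma(\lambda_jy)=\sum_\sigma\kappa_\sigma(b)\gamma_\sigma(y).
\]
By Lemma~\ref{lem:identity}, $M_S=\sum_{b\in S}M_b$ is invertible for every nonempty proper $S\subset T$. This includes every singleton.

Substituting $z=y/(1+x)$ in~\eqref{eq:identity} shows that $\sum_j\mu_jf(\xi_j(x,y))\in K$. Applying $\theta$ and using~\eqref{eq:determined}, we obtain the recurrence
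\begin{equation}\label{eq:recurrence}
 \sum_{b\in T}\bigl(M_b\,c(x+by)\bigr)(y)=0
 \qquad\text{for every $R$-admissible }(x,y).
\end{equation}

Let $\mathfrak a$ be the fractional ideal of $\Oc$ generated by the differences of elements of $T$, and let $\Lambda'=\mathfrak a^{-1}\Lambda$. For any fixed $b_0\in T$, the elements $(b-b_0)y$ with $b\in T$ and $y\in\Lambda'$ generate the group $\mathfrak a\Lambda'=\Lambda$.

\begin{lemma}[Propagation]\label{lem:propagation}
There is a finite $R_0$ such that, for $R_0\le R\le\infty$, every solution $c:\Lambda_R\to U^*$ of~\eqref{eq:recurrence} that vanishes on $\Lambda_{R_0}$ is zero.
\end{lemma}
\begin{proof}
Let $e\in U_\R$ be a unit vector. Multiplication by a nonzero element of $K$ is invertible on $U_\R$, so the linear forms $y\mapsto\langle e,by\rangle$, for $b\in T$, are distinct. Hence there are $b^*\in T$ and a nonempty open cone of vectors $y$ satisfying $\langle e,(b-b^*)y\rangle<0$ for all $b\ne b^*$. This cone contains a $\Q$-basis $Y\subset\Lambda'$ of $U$.

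The same $b^*$ and $Y$ work for all unit vectors near $e$. By compactness, there are $\eta,C>0$ such that every unit vector $e$ has a pair $(b^*,Y)$ with
\[
 \langle e,(b-b^*)y\rangle\le-\eta
 \quad\text{and}\quad
 |(b-b^*)y|\le C
 \qquad(b\ne b^*,\ y\in Y).
\]
Set $R_0=C^2/(2\eta)$. Suppose $c\ne0$, and take $w$ of least norm with $c(w)\ne0$. Then $|w|>R_0$. Let $(b^*,Y)$ be the pair for $e=w/|w|$. For $b\ne b^*$ and $y\in Y$,
\[
 |w+(b-b^*)y|^2\le|w|^2-2\eta|w|+C^2<|w|^2.
\]
So $(w-b^*y,y)$ is $R$-admissible, and~\eqref{eq:recurrence} reduces to $(M_{b^*}c(w))(y)=0$. Since $Y$ is a basis and $M_{b^*}$ is invertible, $c(w)=0$. This is a contradiction.
\end{proof}

\begin{lemma}[Polynomial solutions]\label{lem:polynomial}
Every solution $c:\Lambda\to U^*$ of~\eqref{eq:recurrence} with $R=\infty$ is a polynomial function of the coordinates of $w$ in a basis of $\Lambda$.
\end{lemma}
\begin{proof}
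By Lemma~\ref{lem:propagation}, the solutions form a finite-dimensional complex vector space. Translations by $\Lambda$ act on it as commuting invertible operators. A common eigenvector has the form $c(w)=\chi(w)\gamma$, where $\chi:\Lambda\to\Cx^\times$ is a homomorphism and $\gamma\in U^*$ is nonzero. We claim that $\chi=1$.

Fix $b_0\in T$. For $y\in\Lambda'$ and an integer $k\ge1$, apply~\eqref{eq:recurrence} to $(-kb_0y,ky)$ and divide by $k$:
\[
 \sum_{b\in T}\chi\bigl((b-b_0)y\bigr)^k\,(M_b\gamma)(y)=0.
\]
Geometric sequences with distinct nonzero ratios are linearly independent. Therefore
\[
 (M_{S(y)}\gamma)(y)=0,\qquad\text{where }S(y)=\{b\in T:\chi((b-b_0)y)=1\}\ni b_0.
\]
The set $\Gamma=\{y\in\Lambda':S(y)=T\}$ is a subgroup of $\Lambda'$. For nonempty proper $S$, the map $M_S\gamma$ is nonzero. Thus $\Lambda'\setminus\Gamma$ lies in finitely many proper $\Q$-subspaces of $U$.

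Suppose there is $y_0\in\Lambda'\setminus\Gamma$. For each $y\in\Lambda'$, at least one of $y$ and $y+y_0$ is outside $\Gamma$. Then finitely many proper affine subspaces cover the lattice $\Lambda'$, which is impossible. Hence $\Gamma=\Lambda'$. Since the elements $(b-b_0)y$ generate $\Lambda$, we conclude that $\chi=1$.

Every eigenvalue of a translation occurs on a common eigenvector, so all translations are unipotent. Let $\tau_1,\ldots,\tau_r$ be the translations by a basis of $\Lambda$. The value of a solution $c$ at the point with coordinates $(n_1,\ldots,n_r)$ is $(\tau_1^{n_1}\cdots\tau_r^{n_r}c)(0)$. By the binomial expansion, this is a polynomial in the $n_i$.
\end{proof}

\begin{lemma}\label{lem:infinite}
The space $W_\infty$ is rigid.
\end{lemma}
\begin{proof}
Let $\theta$ be a deformation. Let $V\subseteq W_\infty$ be the $K$-space spanned by the fractions $\ell/(1+w)$, and split $\theta|_V=\sum_\sigma\theta_\sigma$. By Lemma~\ref{lem:polynomial}, for fixed $\ell$ the value $\theta_\sigma(\ell/(1+w))$ is a polynomial in $w\in\Lambda$. Equivalently, it is a polynomial in the conjugates of the coefficients of $w$.

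\emph{Step 1: $\theta$ depends on finitely many Taylor coefficients.}
Fix $\sigma$ and put $p(a)=\theta_\sigma(u/(1+au))$ for $a\in\Oc$. This is a polynomial in $(\tau a)_{\tau\in\Sigma}$. Since $d\ge2$, we may write
\[
 p(a)-p(a')=\sigma(a'-a)\,\theta_\sigma\!\left(\frac{u^2}{(1+au)(1+a'u)}\right).
\]
The last factor is a polynomial in the conjugates of $a$ and $a'$. By density, the equation is an identity in independent variables. Setting the variables $\sigma a$ and $\sigma a'$ equal shows that $p$ depends only on $\sigma a$. So $p(a)=\sum_{n\ge1}\gamma_{\sigma,n}(-\sigma a)^{n-1}$, with finitely many nonzero $\gamma_{\sigma,n}\in\Cx$.

Write $[u^n]g$ for the $n$th Taylor coefficient of $g$ at $0$. We claim that
\begin{equation}\label{eq:jet}
 \theta_\sigma(g)=\sum_{n\ge1}\gamma_{\sigma,n}\,\sigma\bigl([u^n]g\bigr)\qquad(g\in V).
\end{equation}
This holds for $g=u/(1+au)$ by the choice of the $\gamma_{\sigma,n}$. Suppose that $1+w=\prod_{k=1}^d(1+a_ku)$ with distinct $a_k\in\Oc$. The $d$ functions $u/(1+a_ku)$ are linearly independent, so they form a $K$-basis of $\{\ell/(1+w):\ell\in U\}$. Hence~\eqref{eq:jet} holds for $g=\ell/(1+w)$ with such $w$.

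For fixed $\ell$, both sides of~\eqref{eq:jet} are polynomials in $w$. The polynomials $w$ just considered are Zariski dense in $U\otimes_\Q\Cx$, by density and because the elementary symmetric functions map $\Cx^d$ onto $\Cx^d$. This proves~\eqref{eq:jet}.

\emph{Step 2: all coefficients vanish.}
Fix $s\in K\cap J$. For $\lambda\in K$,
\[
 f(s+\lambda u)-f(s)=\frac{\ell}{1+w},\qquad\text{with }\ell\in U\text{ and }1+w=\frac{Q(s+\lambda u)}{Q(s)}.
\]
There is an integer $N\ge1$ such that $w\in\Lambda$ whenever $\lambda\in N\Oc$. For these $\lambda$, the element $s+\lambda u$ is an argument. Equations~\eqref{eq:deformation} and~\eqref{eq:jet} and Lemma~\ref{lem:constants} give
\[
 \sum_{\sigma,n}\gamma_{\sigma,n}\,\frac{\sigma(f^{(n)}(s))}{n!}\,(\sigma\lambda)^n
 =f'(s)\sum_\sigma\gamma_{\sigma,1}\,\sigma\lambda.
\]
By density we may compare coefficients. For every $s\in K\cap J$,
\[
 \gamma_{\sigma,n}\,\sigma(f^{(n)}(s))=0\quad(n\ge2)
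 \qquad\text{and}\qquad
 \gamma_{\sigma,1}\bigl((f')^\sigma(\sigma s)-f'(s)\bigr)=0.
\]
No derivative of $f$ vanishes identically, since $f$ has a pole. So $\gamma_{\sigma,n}=0$ for $n\ge2$. Since $f'$ is not constant, density gives $\gamma_{\sigma,1}=0$ for $\sigma\ne\id$. Finally, $\gamma_{\id,1}=\theta(u)=0$. Thus $c=0$, and hence $\theta=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:square}]
For integers $R\ge R_0$, let $\mathcal D_R$ be the finite-dimensional space of deformations of $W_R$. By Lemma~\ref{lem:propagation} and~\eqref{eq:determined}, each restriction map $\mathcal D_{R+1}\to\mathcal D_R$ is injective. The dimensions are therefore nonincreasing, and from some $R_1$ onward all these maps are bijective.

Every $\theta\in\mathcal D_{R_1}$ thus extends compatibly to all $W_R$. The extensions define a deformation of $W_\infty$, because each condition~\eqref{eq:deformation} involves only two elements. By Lemma~\ref{lem:infinite}, $\theta=0$. So $W_{R_1}$ is a finite-dimensional rigid space containing $u^2$, and Lemma~\ref{lem:rigid} completes the proof.
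\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Lemma~\ref{lem:membership} gives the first case and membership in the second. Suppose $f\in\F$ is not affine on some piece. Choose a rational point $a$ in that piece where the Hessian is nonzero, and a rational direction $v$ with nonzero second derivative. Then $u\mapsto f(a+uv)$ is a non-affine element of $\Q(u)$ that is implementable near $0$. Theorem~\ref{thm:square} and~\eqref{eq:criterion} prove hardness. The gadget depends only on $f$, so the reduction increases the number of gates by a constant factor.
\end{proof}

\subsection{Inverse Gates and Two-Gate Bases}
The first corollary removes the degree restrictions from the hardness criteria of~\cite[Corollary~4.5]{Shi26} and~\cite{HLY26}.

\begin{corollary}\label{cor:inverse}
Let $G$ be a one-input gate, and let $f$ be a non-affine rational function with real algebraic coefficients. Suppose $f(x)\in[0,1]$ and $G(f(x))=x$ on some open interval. Then $\GC(\{G\})$ is $\FIXP$-hard.
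\end{corollary}
\begin{proof}
Choose a rational $x_0$ in the interval with $f'(x_0)\ne0$. Then $f(x_0)\in(0,1)$, and $G$ is $C^1$ with nonzero derivative near $f(x_0)$. Lemma~\ref{lem:implicit}, with $E(u,z)=G(z)-x_0-u$, implements $f(x_0+u)$ near $0$. Apply Theorem~\ref{thm:square} and~\eqref{eq:criterion}.
\end{proof}

Let $H(u,v)=\min\{1,2-u-v\}$. Shimizu~\cite[Lemma~4.6]{Shi26} shows that every clipped affine gate can be simulated exactly, in polynomial time, by $H$ and the constant $1$. He also observes that $\{H,1/(1+\tau u)\}$ is a complete basis for $\tau=1$ but not for $\tau=3/4$~\cite[Remark~4.7]{Shi26}. The obstruction he identifies is the only one.

\begin{corollary}
Let $f$ be a piecewise-rational gate that is not piecewise affine. Exactly solving circuits that use only the two gates $H$ and $f$ is $\FIXP$-complete if and only if $f(2/3,\ldots,2/3)\ne2/3$.
\end{corollary}
\begin{proof}
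If equality holds, every circuit has the rational solution in which all variables equal $2/3$. Otherwise, the equation $a=H(a,a)$ forces $a=2/3$, and $v=f(a,\ldots,a)$ is a constant different from $2/3$. The map $v\mapsto H(v,v)$ doubles $|v-2/3|$ when $v>1/2$ and returns $1$ when $v\le1/2$. So a fixed number of iterations produces the constant $1$. Now apply the simulation above and Theorem~\ref{thm:exact}.
\end{proof}

\section{Homogeneous Gates}\label{sec:homogeneous}
A strictly convex profile $g$ lets a homogeneous function detect when two vectors are parallel. The resulting test is nonnegative, so it does not indicate the direction of an error. We recover the direction by using the value of the test as a step size.

\begin{lemma}\label{lem:homogeneous}
Let $h(x,y)=x\,g(y/x)$ be implementable near a point $(x_0,y_0)$ with $x_0>0$. Suppose $g$ is $C^2$ near $y_0/x_0$ and $g''(y_0/x_0)\ne0$. Then $u^2$ is implementable near $0$.
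\end{lemma}
\begin{proof}
After moving the point slightly and possibly negating $h$, we may assume that $x_0$ and $s=y_0/x_0$ are rational and that $g''>0$ near $s$. By homogeneity, $h$ is implementable near $(1,s)$ and near $(2,2s)$. For small $u,z$, put
\[
 p=(1,\ s+u),\qquad q=\bigl(1+u,\ (1+u)s+u+z\bigr),\qquad e(u,z)=h(p)+h(q)-h(p+q).
\]
The slope of $q$ exceeds the slope of $p$ by $(z-u^2)/(1+u)$. Hence $e(u,u^2)=0$. When the two slopes differ, the slope of $p+q$ lies strictly between them. Therefore
\[
 \partial_ze=g'(\text{slope of }q)-g'(\text{slope of }p+q)
\]
has the sign of $z-u^2$.

Choose a rational $\eta\in(0,1)$ so small that, on $|u|\le\eta$ and $|z|\le2\eta$, these statements hold, $e$ is implementable, and $|\partial_ze|\le1/2$. If $|u|,|z|\le\eta$ and $z\ne u^2$, then $0<e(u,z)\le|z-u^2|/2\le\eta$. So $z^+=z+e(u,z)$ is larger than $z$ and lies strictly on the same side of $u^2$. It follows that $e(u,z)-e(u,z^+)$ has the sign of $u^2-z$. The equation
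\[
 z=\Pi_{[-\eta,\eta]}\bigl(z+e(u,z)-e(u,z^+)\bigr)
\]
therefore forces $z=u^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:homogeneous}]
The first case follows from Lemma~\ref{lem:homogeneous} and~\eqref{eq:criterion}. In the second, Lemma~\ref{lem:implicit} implements $x^{1/r}$ near $1/2$. Thus $((x^r+y^r)/2)^{1/r}$ is implementable near $x=y=2^{-1/r}$. It equals $x\,g(y/x)$ for $g(t)=((1+t^r)/2)^{1/r}$, and $g''(1)=(r-1)/4\ne0$. So Lemma~\ref{lem:homogeneous} applies again. Membership follows from Lemma~\ref{lem:membership}.
\end{proof}

\section{Approximation with Semialgebraic Gates}\label{sec:approx}
We use the principle of~\cite{EY10} that a doubly exponentially small error implies proximity to an exact solution.

\begin{lemma}\label{lem:near}
There is a polynomial $p$ with the following property. If an assignment in $[0,1]^N$ satisfies every equation of a source circuit within $2^{-2^{p(N+k)}}$, then it is within $2^{-k}$ of a solution.
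\end{lemma}
\begin{proof}
Consider the assertion that every assignment with error at most $t$ is within $2^{-k}$ of a solution. By compactness, it holds for all sufficiently small $t>0$. It is a formula in $t$ with two blocks of $N$ quantified variables, polynomials of degree at most two, and integer coefficients of bit length $O(k)$. Quantifier elimination~\cite[Theorem~14.16]{BPR06} expresses it through signs of integer polynomials in $t$ whose coefficients have bit length $2^{\mathrm{poly}(N+k)}$. By Cauchy's bound, their positive roots exceed $2^{-2^{p(N+k)}}$ for a suitable polynomial $p$. So the truth value is constant on $(0,2^{-2^{p(N+k)}}]$.
\end{proof}

\begin{theorem}\label{thm:smooth}
If a non-affine $C^3$ function on an interval is implementable over $\F$, then $\GC_a(\F)$ is $\FIXP_a$-hard.
\end{theorem}

\subsection{Gate Construction}
Let $g_0$ be the given function, and let $a$ be a rational interior point with $g_0''(a)\ne0$. Choose a small rational $h>0$ and a rational $\rho$ with $\rho h^2g_0''(a)$ close to $3/4$. Then $g(x)=\rho g_0(a+hx)$ is implementable on $[0,2]$ and satisfies $1/2\le g''\le1$ and $|g'''|\le1$ there. For $x,y\in[0,1]$, define the implementable function
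\[
 \Delta(x,y)=g(x+y)-g(x)-g(y)+g(0)=\int_0^x\!\!\int_0^yg''(s+t)\,dt\,ds.
\]
It is nonnegative and nondecreasing in each argument. It equals $xy\,g''(\xi)$ for some $\xi\in[0,x+y]$. Consequently,
\begin{equation}\label{eq:compare}
 \Delta(x,y)=\Delta(x',y')\ \text{ and }\ \max\{x+y,\,x'+y'\}\le t
 \quad\Longrightarrow\quad|xy-x'y'|\le2t\,xy.
\end{equation}

Take an $N$-gate source circuit and an accuracy $\varepsilon=2^{-k}$, and set $\eta=\varepsilon/12$. Introduce variables $\delta_0=1/2$ and $\delta_{l+1}=\Delta(\delta_l,\delta_l)$ for $l<L$. Then $\delta=\delta_L$ satisfies $0<\delta\le2^{-2^L}$. Choose $L$, polynomial in $N+k$, so that
\[
 \delta\le\eta\qquad\text{and}\qquad4\delta\le2^{-2^{p(N+k+2)}}.
\]
For each source variable $x_i$, introduce $y_i\in[0,1]$, intended to equal $\delta x_i$. Its equation is
\[
 y_i=\begin{cases}
 [\delta-y_j]_+&\text{for the gate }x_i=1-x_j,\\
 \min\{\delta,\ y_j+y_{j'}\}&\text{for the gate }x_i=\clip{x_j+x_{j'}},\\
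 \min\bigl\{\delta,\ [y_i+\Delta(y_j,y_j)-\Delta(y_i,\delta)]_+\bigr\}&\text{for the gate }x_i=x_j^2.
 \end{cases}
\]
To return to the original scale, introduce $r_i\in[0,1]$ with
\[
 r_i=\clip[\big]{r_i+\Delta(\eta,y_i)-\Delta(\eta r_i,\delta)}.
\]
The resulting circuit can be constructed in polynomial time.

\subsection{Correctness}
\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
Fix an exact solution of the constructed circuit. Every $y_i$ lies in $[0,\delta]$. The assignment $x_i=y_i/\delta$ satisfies the first two types of source gates exactly.

At a squaring gate, we claim that $\Delta(y_j,y_j)=\Delta(y_i,\delta)$. If the left side were larger, the equation would force $y_i=\delta$, contradicting monotonicity. If it were smaller, the equation would force $y_i=0$, contradicting nonnegativity. Now~\eqref{eq:compare} with $t=2\delta$ gives $|x_i-x_j^2|\le4\delta$. By Lemma~\ref{lem:near}, $x$ is within $\varepsilon/4$ of a source solution.

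The same argument shows that $\Delta(\eta,y_i)=\Delta(\eta r_i,\delta)$. Then~\eqref{eq:compare} with $t=2\eta$ gives $|r_i-x_i|\le4\eta=\varepsilon/3$. So the $r$-coordinates of any vector within $\varepsilon/3$ of this solution are within $\varepsilon$ of a source solution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
Lemma~\ref{lem:membership} gives membership and the piecewise-affine case. Otherwise, some gate is analytic and non-affine on a piece. Its restriction to a suitable segment with rational endpoints satisfies the hypothesis of Theorem~\ref{thm:smooth}.
\end{proof}

\section{An Analytic Gate That Is Not FIXP-Hard}\label{sec:negative}

\begin{proof}[Proof of Theorem~\ref{thm:negative}]
Let $\omega_0,\omega_1,\ldots$ be independent and uniform on $(1,2)$, and put
\[
 f(x)=\frac16\sum_{k\ge0}\omega_k\frac{x^k}{k!}.
\]
This function is entire, maps $[0,1]$ into itself, and has $f''>0$ there. By Theorem~\ref{thm:smooth}, $\GC_a(\{f\})$ is $\FIXP_a$-hard.

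\emph{Choice of $f$.}
Fix an affine subspace $L\subseteq\R^N$ defined over the real algebraic numbers, and index pairs $(a_1,b_1),\ldots,(a_n,b_n)$. On the open subset of $L$ where $x_{a_1},\ldots,x_{a_n}$ are distinct, define
\[
 E(x)=\bigl(x_{b_i}-f(x_{a_i})\bigr)_{i=1}^n.
\]
The derivative of $E$ with respect to $(\omega_0,\ldots,\omega_{n-1})$ is a Vandermonde matrix with rescaled columns, so it is invertible. By the parametric transversality theorem~\cite[Chapter~3]{Hir76} and Fubini's theorem, $0$ is almost surely a regular value of $E$. There are countably many choices of $N$, $L$, and index pairs. Fix an $f$ for which $0$ is a regular value in all of them.

\emph{No coordinate is forced to be an irrational algebraic number.}
Suppose that $x$ solves an instance of $\GC(\{f\})$ and that $x_j=\alpha$ is irrational and algebraic. We show that some solution has a different $j$th coordinate.

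Let $L$ be the smallest affine subspace defined over $\Q$ that contains $x$. Every rational affine equation that holds at $x$ holds throughout $L$, and strict inequalities persist near $x$. So all points of $L$ near $x$ lie in the cube and satisfy the clipped affine gates. Two $f$-gates with equal inputs at $x$ also have equal outputs at $x$, and both equalities hold throughout $L$. Keep one $f$-gate for each of the $n$ distinct input values, and form $E$ from their input and output indices. Every zero of $E$ in $L$ near $x$ is then a solution. These zeros form a manifold of dimension $\dim L-n$.

The subspace $L$ contains a rational point, so its $j$th coordinate is not constant. Hence $L'=\{y\in L:y_j=\alpha\}$ has dimension $\dim L-1$. The zeros of $E$ in $L'$ near $x$ form a manifold of dimension $\dim L-n-1$. So some solution lies outside $L'$.

\emph{Conclusion.}
The source circuit $x_1=1-x_2$, $x_2=x_1^2$ has a unique solution, with $x_1=(\sqrt5-1)/2$. An $\SL$-reduction would map it to an instance all of whose solutions satisfy $ay_j+b=(\sqrt5-1)/2$, for a fixed index $j$ and fixed $a,b\in\Q$. This forces $y_j$ to be a fixed irrational algebraic number, which is impossible.
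\end{proof}

\appendix
\section{Membership and the Piecewise-Affine Case}\label{app:membership}

\begin{proof}[Proof of Lemma~\ref{lem:membership}]
(1) Extend $f\in\F$ to $\R^k$ by clipping its inputs. The set $\{(x,y):y<f(x)\}$ is open and semialgebraic over $\Q$. By the finiteness theorem~\cite[Theorem~2.4.1]{PD01}, it equals $\bigcup_i\bigcap_j\{p_{ij}>0\}$ for finitely many polynomials $p_{ij}$ with rational coefficients. So $h_+=\max_i\min_j[p_{ij}]_+$ is computed by an algebraic circuit and is positive exactly when $y<f(x)$. Define $h_-$ in the same way for $y>f(x)$. For $y\in[0,1]$,
\[
 y=\clip{y+h_+(x,y)-h_-(x,y)}\quad\Longleftrightarrow\quad y=f(x).
\]
Making this replacement at every $\F$-gate gives an algebraic self-map of the cube whose fixed points are the circuit solutions. This proves both membership claims.

(2) A piecewise-affine gate is a maximum of minima of its affine pieces~\cite{Ovc02}. Its coefficients are algebraic, since it takes algebraic values at rational points. If they are rational, then $\GC(\F)$ is a piecewise-affine fixed-point problem over $\Q$. Such problems have rational solutions and lie in $\PPAD$~\cite[Section~5]{EY10}.

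In general, all coefficients lie in a fixed real number field. Let $\Psi$ be the self-map of the cube defined by a circuit. It can be evaluated to any given precision in polynomial time, and its Lipschitz constant is at most exponential in the input size. So finding a rational point $x$ of the cube with $\|\Psi(x)-x\|_\infty\le\eta$, for a binary-encoded $\eta>0$, is in $\PPAD$~\cite[Section~2]{EY10}.

Given such an $x$, fix for each gate the order of the values of its affine pieces at $x$. This defines a polytope $P\ni x$ in the cube on which $\Psi$ is affine. Consider the polytope
\[
 P'=\{(y,t):y\in P,\ \|\Psi(y)-y\|_\infty\le t\le1\}.
\]
By Cramer's rule, the coordinates of its vertices have polynomial bit length in the fixed number field. Taking field norms shows that every vertex has $t=0$ or $t\ge2^{-q}$, where $q$ is a polynomial in the circuit size that does not depend on $x$.

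For $\varepsilon<1$, take $\eta=2^{-q}\varepsilon$ and write $(x,\eta)$ as a convex combination of vertices of $P'$. The vertices with $t>0$ have total weight at most $\varepsilon$. The weighted average of the others gives a fixed point within $\varepsilon$ of $x$. Hence $\GC_a(\F)\in\PPAD$.

Finally, for a circuit with the gates $1-u$ and $\clip{u+v}$, a point of the cube within $\varepsilon_0/3$ of a solution satisfies every equation within $\varepsilon_0$. Lemma~\ref{lem:source} therefore gives $\PPAD$-hardness of both problems.
\end{proof}

\end{document}
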